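\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\e}{\bm{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title[Unconditional well-posedness for immersed rods]{Immersed Kirchhoff rods: unconditional global well-posedness in the energy space}
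\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an inextensible Kirchhoff rod moving in a viscous fluid under resistive force theory. Albritton and Ohm solved this curve-frame system for data in $H^4\times H^1$, for as long as the squared curvature stays below the reciprocal of the rotational friction coefficient. They suggested that this restriction is unnecessary, and we remove it. For closed loops and for free ends, each configuration of finite energy gives rise to exactly one weak solution of finite energy and dissipation. The solution is global, is smooth for positive times, and converges to an equilibrium. The well-posedness theory also covers arbitrary stiffness matrices and forcing by intrinsic curvature and twist. As applications, we construct large time-periodic strokes in 3D and justify the limit of vanishing rotational friction.
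\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A thin elastic filament in a very viscous fluid relaxes by bending and by twisting about its centerline. When the drag is given by resistive force theory, this motion is a gradient flow of the Kirchhoff rod energy. Albritton and Ohm~\cite{AO} developed its PDE theory under a bound on the curvature. We show that no such bound is needed, and that the flow is globally well-posed at the regularity of its energy.

\subsubsection*{Isotropic rods}
Let $I=[0,1]$ or $\T=\R/\mathbb{Z}$. The centerline $\X(s,t)\in\R^3$, twist $\kappa_3(s,t)$ and tension $\lambda(s,t)$ satisfy
\begin{align}
\p_t\X&=-(\bI+\gamma\X_s\otimes\X_s)\Z_s\,,\quad \Z=\X_{sss}-\lambda\X_s-\eta\kappa_3\X_s\times\X_{ss}\,,\quad|\X_s|=1\,,\label{eq:X}\\
\p_t\kappa_3&=\p_t\X_s\cdot(\X_s\times\X_{ss})+\frac{\eta}{\alpha}(\kappa_3)_{ss}\,.\label{eq:twist}
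\end{align}
Here $\gamma\ge0$ is the drag anisotropy, $\eta>0$ is the twist modulus, and $\alpha>0$ is the rotational friction coefficient. If $I=[0,1]$, then $\X_{ss}$, $\kappa_3$ and $\Z$ vanish at the ends.

The main theorem on this system, \cite[Theorem 1.3]{AO}, provides a strong solution from data in $H^4_s\times H^1_s$ for as long as
\begin{equation}\label{eq:criterion}
\norm{\X_{ss}}_{L^\infty_s}^2<1/\alpha\,.
\end{equation}
It gives convergence to equilibrium if \eqref{eq:criterion} persists with a margin, and it verifies this for data of size at most $C_1^{-1}\log(1/(C_2\alpha))$. On the strength of a linearization about multiply covered circles, the authors suggest that \eqref{eq:criterion} is not needed \cite[Section 7.2]{AO}.

Our first theorem confirms this. With the convention $H^1_0(\T)=H^1(\T)$, the energy and its dissipation correspond to the class
\begin{equation}\label{eq:class}
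\X_{ss}\,,\ \kappa_3\in L^\infty_tL^2_s\cap L^2_tH^1_0\,,\qquad \Z\in L^2_tH^1_0
\end{equation}
on bounded time intervals. Both equations make sense as distributions in this class.

\begin{theorem}\label{thm:iso}
Let $\alpha,\eta>0$ and $\gamma\geq0$. Let $(\X^{\rm in},\kappa_3^{\rm in})\in H^2_s\times L^2_s$ with $|\X^{\rm in}_s|=1$. Then \eqref{eq:X}--\eqref{eq:twist} has a global solution with this datum, unique in the class \eqref{eq:class}. It belongs to $C([0,\infty);H^2_s\times L^2_s)$ and depends continuously on the datum. It is smooth on $I\times(0,\infty)$ and converges in $C^\infty(I)$ to a rod equilibrium as $t\to+\infty$.

Suppose in addition that the datum lies in $H^4_s\times H^1_s$ and that $\X^{\rm in}_{ss},\X^{\rm in}_{sss},\kappa_3^{\rm in}\in H^1_0$. Then the solution is bounded in $H^4_s\times H^1_s$ on $[0,\infty)$, and $\p_t\X_{ss},(\kappa_3)_{ss}\in L^2(I\times(0,\infty))$.
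\end{theorem}

Uniqueness holds without assuming an energy inequality or any further regularity.

\subsubsection*{General rods}
We deduce Theorem~\ref{thm:iso} from a theorem for the full Kirchhoff energy. Let $\e=(0,0,1)$, and let $\hat a$ be the matrix of $b\mapsto a\times b$. The space of framed curves is
\[
\mc Q=\{q=(\X,R)\in H^2(I;\R^3)\times H^1(I;SO(3)):\ \X_s=R\e\}\,.
\]
We write $\tau=R\e$ for the tangent and define the strain $k$ by $R_s=R\hat k$. The energy is
\[
E=\frac12\int_IB(k-\zeta)\cdot(k-\zeta)\,ds\,.
\]
The stiffness $B\in H^1(I;\R^{3\times3})$ is symmetric and positive definite at every point. The intrinsic curvature and twist $\zeta(s,t)\in\R^3$ satisfies, on bounded time intervals,
\begin{equation}\label{eq:zeta}
\zeta\in L^\infty_tH^1_s\,,\qquad\zeta_t\in L^2_tL^2_s\,.
\end{equation}
Let $u=\p_t\X$ be the velocity, $w$ the angular velocity, $\omega=w\cdot\tau$ the spin, $n$ the contact force and $m$ the contact moment. With $A=\bI+\gamma\,\tau\otimes\tau$, the equations are
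\begin{gather}
R_t=\hat wR\,,\qquad w=\tau\times u_s+\omega\tau\,,\label{eq:kin}\\
n_s=A^{-1}u\,,\qquad m_s+\tau\times n=\alpha\omega\tau\,,\label{eq:bal}\\
m=RB(k-\zeta)\,,\label{eq:const}
\end{gather}
with $m=n=0$ at free ends. The dissipation and the energy balance are
\begin{equation}\label{eq:energy}
D=\int_I\big(A^{-1}u\cdot u+\alpha\omega^2\big)\,ds\,,\qquad \frac{dE}{dt}=-D-\int_IB(k-\zeta)\cdot\zeta_t\,ds\,.
\end{equation}
For $B=\operatorname{diag}(1,1,\eta)$ and $\zeta=0$ we recover \eqref{eq:X}--\eqref{eq:twist}; see Section~\ref{sec:iso}.

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a map $q:[0,T]\to\mc Q$, bounded in $H^2_s\times H^1_s$ and continuous in $L^2_s$, which satisfies \eqref{eq:kin}--\eqref{eq:const} with
\[
u\,,\ \omega\in L^2_tL^2_s\,,\qquad m\,,\ n\in L^2_tH^1_0\,.
\]
Equation \eqref{eq:kin} is understood in $L^2_tH^{-1}_s$, where $H^{-1}=(H^1_0)^*$.
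\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $\gamma\ge0$, and let $B$ and $\zeta$ be as above.
\begin{enumerate}
\item Each $q^{\rm in}\in\mc Q$ is the initial value of a global weak solution, which is unique on every $[0,T]$. It satisfies \eqref{eq:energy}, belongs to $C([0,T];\mc Q)$, and depends continuously in that space on $q^{\rm in}$ and $\zeta$.
\item If $B$ and $\zeta$ are smooth, the solution is smooth on $I\times(0,\infty)$.
\item If $\zeta$ is independent of time, then $q(t)$ converges in $\mc Q$ to a critical point of $E$. The convergence is in $C^\infty(I)$ if $B$ and $\zeta$ are smooth. For free ends it is exponential, and the limit has $k=\zeta$.
\end{enumerate}
\end{theorem}

The condition \eqref{eq:criterion} enters \cite{AO} when $\X_{ssss}$ and $(\kappa_3)_s$ are bounded separately by the dissipation, and again in the proof of uniqueness. We never separate these two quantities. The dissipation controls $m$ and $n$ in $H^1_s$, and when $\zeta_t=0$ it obeys
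\[
\frac12\frac{dD}{dt}+\int_IBk_t\cdot k_t\,ds=\int_Iw_s\cdot(m\times w+n\times u)\,ds\,,\qquad|k_t|=|w_s|\,.
\]
The moment on the right is needed only in $L^2_s$, where the energy controls it.

Uniqueness is harder. A frame can turn about its tangent without any spin, because carrying the tangent around a loop on the sphere rotates the frame by the enclosed area. We compare two solutions by a test function which removes the unknown tension from the leading terms and leaves this holonomy as the main error. For a weak solution, we expand the holonomy into areas of dyadic spherical triangles and bootstrap the regularity in time.

\subsubsection*{Applications}
The next result extends the large planar strokes of \cite[Theorem 1.2]{AO} to 3D.

\begin{theorem}\label{thm:periodic}
Let $I=[0,1]$, and let $\zeta$ satisfy \eqref{eq:zeta} and be $T$-periodic in time. There are a solution $q$ and a rigid motion $\mathsf g$ of $\R^3$ such that $q(t+T)=\mathsf g\,q(t)$ for all $t\ge0$. In particular, its curvatures and twist are $T$-periodic.
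\end{theorem}

We also justify the limit $\alpha\to0$, which is derived formally in \cite{AO}.

\begin{theorem}\label{thm:alpha}
Fix $\eta$, $\gamma$ and a datum in Theorem~\ref{thm:iso}. As $\alpha\to0$, the solutions converge in $C_{\rm loc}((0,\infty);H^3_s\times H^1_s)$ to a pair $(\X,\bar\kappa_3(t))$ which solves \eqref{eq:X} with $\X(0)=\X^{\rm in}$. For free ends $\bar\kappa_3=0$, and for a closed loop
\begin{equation}\label{eq:mean}
\frac{d\bar\kappa_3}{dt}=\int_\T\p_t\X_s\cdot(\X_s\times\X_{ss})\,ds\,,\qquad\bar\kappa_3(0)=\int_\T\kappa_3^{\rm in}\,ds\,.
\end{equation}
\end{theorem}

\subsection{Additional literature}

\subsubsection*{Curve evolutions and geometric flows}
Inextensible curves without a frame are treated in \cite{Koiso,Oelz,MO,AO}. Alouges, Lefebvre-Lepot, Levillain and Moreau \cite{ALLM} construct planar weak solutions in the force and moment variables and leave their uniqueness open. Such a solution with free ends and bounded energy is a weak solution in our sense with $\omega=0$, so Theorem~\ref{thm:main} applies to it (our proofs use only $\gamma>-1$). The recent papers \cite{Ohm,Zhou} concern nonlocal drag laws for curves without twist. Lin and Schwetlick \cite{LS} study a different gradient flow of the rod energy, in which the twist is constant in space. We know of no earlier well-posedness result for \eqref{eq:X}--\eqref{eq:twist} without \eqref{eq:criterion}.

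\subsubsection*{Origin of the tools}
The balance laws \eqref{eq:bal} and the viscoelastic law that we use as a regularization are classical \cite{Antman}; see \cite{MSPD} for immersed twisting fibers. From \cite{AO} we take the idea of propagating $D$ by a Gr\"onwall argument with integrable coefficient $D$, as well as the scheme for periodic solutions. Estimating the force as a whole, rather than the tension, goes back to Koiso \cite{Koiso} and Oelz \cite{Oelz}. The relation between twist and spherical area is familiar from Fuller's work \cite{Fuller}, and the dyadic summation is in the spirit of Young's integral \cite{Young}. The proof of convergence follows Simon's method \cite{Simon}.

\section{Preliminaries}

We write $\norm\cdot$ and $\norm\cdot_\infty$ for the $L^2_s$ and $L^\infty_s$ norms. Unless we say otherwise, constants may depend on $\alpha$, $\gamma$, $B$, $T$, the norms \eqref{eq:zeta}, and upper bounds for $\sup_t\norm k$ and $\int D\,dt$.

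Multiplication is bounded from $H^1\times H^{-1}$ to $H^{-1}$. The Gagliardo--Nirenberg inequalities for a primitive of $f$ give, for $0\le i<j$,
\begin{equation}\label{eq:GN}
\norm f_{H^i}\lesssim\norm f_{H^{-1}}^{1-\frac{i+1}{j+1}}\norm f_{H^j}^{\frac{i+1}{j+1}}\,,\qquad
\norm f_\infty\lesssim\norm f_{H^{-1}}^{1-\frac3{2j+2}}\norm f_{H^j}^{\frac3{2j+2}}\,.
\end{equation}

\subsection{Velocity and force estimates}

\begin{lemma}\label{lem:static}
Let $q\in\mc Q$, $u,w\in H^1$ and $m,n\in H^1_0$. Put $r=u_s-w\times\tau$ and $f=m_s+\tau\times n$. With constants depending only on a bound for $\norm k$,
\begin{align}
\norm w_{H^{-1}}&\lesssim\norm u+\norm{w\cdot\tau}+\norm r_{L^1}\,,\label{eq:wlow}\\
\norm u_{H^1}+\norm w_{H^1}&\lesssim\norm u+\norm{w\cdot\tau}+\norm r+\norm{w_s}\,,\label{eq:whigh}\\
\norm m_{H^1}+\norm n_{H^1}&\lesssim\norm m+\norm{n_s}+\norm f\,.\label{eq:force}
\end{align}
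\end{lemma}

\begin{proof}
The identity $w=\tau\times(u_s-r)+(w\cdot\tau)\tau$ gives \eqref{eq:wlow}. Since $\norm w\lesssim\norm w_{H^{-1}}+\norm{w_s}$, it also gives \eqref{eq:whigh}. For free ends, \eqref{eq:force} follows from Poincar\'e's inequality.

On $\T$ we must also bound the mean $n_0$ of $n$. Testing $f$ against $\tau\times n_0$ gives
\begin{align*}
\norm{\tau\times n_0}^2&=\int_\T\Big[\big(f-\tau\times(n-n_0)\big)\cdot(\tau\times n_0)+m\cdot(\tau_s\times n_0)\Big]ds\\
&\lesssim|n_0|\,(\norm f+\norm{n_s}+\norm m)\,.
\end{align*}
Since $\int_\T\tau\,ds=0$, the function $\tau\cdot n_0$ vanishes at some $s_0$. Hence $|\tau\cdot n_0|\le\norm k\,|s-s_0|^{1/2}|n_0|$, and so $\norm{\tau\times n_0}\gtrsim|n_0|$.
\end{proof}

For a weak solution we have $k=\zeta+B^{-1}R^Tm$ and $\norm R_{H^2}\lesssim1+\norm k_{H^1}$. Therefore, for a.e. $t$,
\begin{equation}\label{eq:weak}
\norm w_{H^{-1}}+\norm{R_t}_{H^{-1}}\lesssim D^{1/2}\,,\qquad\norm m_{H^1}+\norm n_{H^1}+\norm R_{H^2}\lesssim1+D^{1/2}\,.
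\end{equation}
The first bound and \eqref{eq:GN} give
\begin{equation}\label{eq:holder}
\norm{R(t)-R(t')}_\infty\lesssim|t-t'|^{1/8}\,.
\end{equation}

\subsection{Gradient structure}\label{sec:gradient}
The set $\mc Q$ is an analytic Hilbert manifold. For free ends, coordinates near $(\X_*,R_*)$ are $\X(0)\in\R^3$ and $\phi\in H^1$, with $R=e^{\hat\phi}R_*$. On $\T$ we add the constraint $\int_\T e^{\hat\phi}\tau_*\,ds=0$. Its differential $\phi\mapsto\int_\T\phi\times\tau_*\,ds$ is onto $\R^3$, because the tangent of a closed curve is not everywhere parallel to one vector.

Tangent vectors are pairs $v=(u,w)\in H^2\times H^1$ with $u_s=w\times\tau$. The corresponding variations of $\X$, $R$ and $k$ are $u$, $\hat wR$ and $R^Tw_s$. The differential of $E$ and the dissipation metric are
\[
dE[v]=\int_IRB(k-\zeta)\cdot w_s\,ds\,,\qquad g(v,v)=\int_I\big(A^{-1}u\cdot u+\alpha(w\cdot\tau)^2\big)\,ds\,.
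\]
Let $\mc S(q)\in[0,\infty]$ be the least constant with $|dE[v]|\le\mc S(q)\,g(v,v)^{1/2}$ for all $v$. Testing \eqref{eq:bal} against a tangent vector $(u',w')$ gives $dE[u',w']=-\int_I(A^{-1}u\cdot u'+\alpha\omega\,w'\cdot\tau)\,ds$. So a weak solution satisfies
\begin{equation}\label{eq:slope}
\mc S(q(t))^2\le D(t)\quad\text{for a.e. }t\,.
\end{equation}

\section{Global existence and smoothing}

\subsection{Viscoelastic regularization}
Let $0<\varepsilon\le1$ and $g^\varepsilon(v,v)=g(v,v)+\varepsilon\norm{w_s}^2$. By \eqref{eq:whigh}, this smooth metric is equivalent to that of $H^2\times H^1$, uniformly on sets where $\norm k$ is bounded. The gradient flow
\begin{equation}\label{eq:ODE}
g^\varepsilon(v,\cdot)=-dE\,,\qquad q(0)=q^{\rm in}\,,
\end{equation}
where $v=(u,w)$ is the velocity of $q$, is thus an ODE on $\mc Q$. Its vector field is smooth in $q$ and affine in $\zeta(t)\in L^2_s$. It has a local solution with $v\in H^1_t(H^2_s\times H^1_s)$.

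This solution satisfies the energy balance in \eqref{eq:energy} with $D$ replaced by $D_\varepsilon=D+\varepsilon\norm{k_t}^2$. Hence, uniformly in $\varepsilon$,
\begin{equation}\label{eq:Ebound}
E(t)^{1/2}\le E(0)^{1/2}+C\int_0^t\norm{\zeta_t}\,dt'\,,\qquad\int_0^tD_\varepsilon\,dt'\le C\qquad(t\le T)\,.
\end{equation}
The trajectory has finite length in $H^2\times H^1$ on bounded time intervals, so it is global. Also $D_\varepsilon=-dE[v]\le\mc S(q)D_\varepsilon^{1/2}$, which gives $D_\varepsilon(0)\le\mc S(q^{\rm in})^2$.

We next recover the balance laws. Put $m=RB(k-\zeta)+\varepsilon w_s$ and $n=\int_0^sA^{-1}u\,ds'$. Testing \eqref{eq:ODE} with translations shows that $n(1)=0$. After an integration by parts, \eqref{eq:ODE} becomes
\[
\int_I\big[m\cdot w'_s+(\alpha\omega\tau-\tau\times n)\cdot w'\big]ds=0\,.
\]
For free ends this holds for all $w'\in H^1$. On $\T$ it holds whenever $\int_\T w'\times\tau\,ds=0$, and hence for all $w'$ once a uniquely determined constant vector is added to $n$. In both cases \eqref{eq:bal} holds with $m,n\in H^1_tH^1_0$.

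Now pass to the material frame. Let $(U,W,N,M)=(R^Tu,R^Tw,R^Tn,R^Tm)$, $\nabla=\p_s+k\times{}$, and $A_0=\bI+\gamma\,\e\otimes\e$. Then $M=B(k-\zeta)+\varepsilon k_t$, and
\begin{gather}
k_t=\nabla W\,,\qquad\nabla U=W\times\e\,,\label{eq:bodykin}\\
A_0^{-1}U=\nabla N\,,\qquad\alpha\omega\e=\nabla M+\e\times N\,.\label{eq:bodybal}
\end{gather}
The operator $\nabla$ is skew-symmetric when one of the two factors lies in $H^1_0$.

\subsection{Propagation estimates}

\begin{proposition}\label{pro:prop}
With constants independent of $\varepsilon$,
\[
\frac{dD_\varepsilon}{dt}+c\norm w_{H^1}^2\le C(1+D_\varepsilon)D_\varepsilon+C\norm{\zeta_t}^2\,.
\]
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:bodybal} in time and test against $U$ and $W$:
\[
\frac12\frac{dD}{dt}=\int_I\big[U\cdot(\nabla N_t+k_t\times N)+W\cdot(\nabla M_t+\e\times N_t+k_t\times M)\big]ds\,.
\]
By \eqref{eq:bodykin}, the two terms containing $N_t$ cancel, and $\int W\cdot\nabla M_t=-\int k_t\cdot M_t$. The viscous part of $M$ drops out of $k_t\times M$. Thus
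\[
\frac12\frac{dD_\varepsilon}{dt}+\int_IBk_t\cdot k_t\,ds=\int_Ik_t\cdot\big[B\zeta_t+N\times U+B(k-\zeta)\times W\big]ds\,.
\]
The right side is at most $C\norm{w_s}(\norm{\zeta_t}+\norm n_\infty\norm u+\norm w_\infty)$. Since $\norm m\lesssim1+D_\varepsilon^{1/2}$, Lemma~\ref{lem:static} and \eqref{eq:GN} give
\[
\norm n_\infty\lesssim1+D_\varepsilon^{1/2}\,,\qquad\norm w_\infty\lesssim D_\varepsilon^{1/8}\norm w_{H^1}^{3/4}\,,\qquad\norm w_{H^1}^2\lesssim\norm{k_t}^2+D_\varepsilon\,.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proposition}[Existence]\label{pro:exist}
Each $q^{\rm in}\in\mc Q$ is the initial value of a global weak solution $q\in C([0,\infty);\mc Q)$ which satisfies \eqref{eq:energy} and
\begin{align}
\esssup_{0<t<T}\,tD(t)+\int_0^Tt\norm w_{H^1}^2\,dt&\le C\,,\label{eq:weighted}\\
\esssup_{0<t<T}D(t)+\int_0^T\norm w_{H^1}^2\,dt&\le C\Big(\mc S(q^{\rm in})^2+\int_0^T\norm{\zeta_t}^2\,dt\Big)\,.\label{eq:unweighted}
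\end{align}
The constants depend on $q^{\rm in}$ only through a bound for its energy.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:prop}, \eqref{eq:Ebound} and Gr\"onwall's inequality, the regularized solutions satisfy
\[
D_\varepsilon(t)+\int_{t_0}^t\norm w_{H^1}^2\,dt'\lesssim D_\varepsilon(t_0)+\int_{t_0}^t\norm{\zeta_t}^2\,dt'\qquad(0\le t_0\le t\le T)\,.
\]
Taking $t_0=0$ gives \eqref{eq:unweighted} for them, and integrating over $t_0\in(0,t)$ gives \eqref{eq:weighted}.

They also satisfy \eqref{eq:holder}. Along a sequence $\varepsilon\to0$, the pairs $(\X,R)$ therefore converge uniformly on each $I\times[0,T]$, and weakly in $H^2\times H^1$ at each time. We may assume that $u,\omega,k$ converge weakly in $L^2_tL^2_s$ and that $m,n,\sqrt t\,w$ converge weakly in $L^2_tH^1_s$. Moreover, $\varepsilon w_s\to0$ in $L^2_tL^2_s$. The equations are linear in these quantities, with coefficients continuous in $R$, once the second equation of \eqref{eq:kin} is written as $u_s=w\times\tau$, $\omega=w\cdot\tau$. So the limit is a weak solution. It inherits \eqref{eq:weighted}, \eqref{eq:unweighted} and the first bound in \eqref{eq:Ebound}.

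For positive times, $k_t=R^Tw_s$ is locally in $L^2_tL^2_s$. This gives \eqref{eq:energy} and continuity on $(0,\infty)$. As $t\to0$ we have $k(t)\rightharpoonup k^{\rm in}$ and $\limsup E(t)\le E(0)$. Hence $k(t)\to k^{\rm in}$ strongly, and $q(t)\to q^{\rm in}$ in $\mc Q$.
\end{proof}

\subsection{Higher regularity}

\begin{proposition}\label{pro:smooth}
If $B$ and $\zeta$ are smooth, the solution of Proposition~\ref{pro:exist} is smooth on $I\times(0,\infty)$. For $t_0>0$, the bounds for its derivatives on $I\times[t_0,T]$ depend on $q^{\rm in}$ only through a bound for its energy.
\end{proposition}

\begin{proof}
The regularized solutions are now smooth in time. Write $f^{(j)}=\p_t^jf$, $V=(U,W)$ and $\Sigma=(N,M)$. Define
\[
\mc K_jf=\sum_{l=1}^j\binom jlk^{(l)}\times f^{(j-l)}\,,\qquad
D_j=\int_I\big[A_0^{-1}U^{(j)}\cdot U^{(j)}+\alpha|\omega^{(j)}|^2+\varepsilon|k^{(j+1)}|^2\big]ds\,.
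\]
We prove by induction that $\norm{k^{(j)}}^2+D_j$ is bounded in $L^\infty_t$ and that $\norm{k^{(j+1)}}$ is bounded in $L^2_t$, uniformly in $\varepsilon$ on compact subsets of $(0,\infty)$. The case $j=0$ is done. Let $j\ge1$, and set
\[
\rho=1+\norm{k^{(j)}}\,,\qquad x=\rho+D_j^{1/2}\,,\qquad\xi=\norm{k^{(j+1)}}+\rho x\,.
\]
By hypothesis, $\rho$ is bounded in $L^2_t$. Apply $\p_t^i$ to \eqref{eq:bodykin}--\eqref{eq:bodybal}, which adds a commutator $\mc K_i$ to each occurrence of $\nabla$. Lemma~\ref{lem:static}, applied to $RV^{(i)}$ and $R\Sigma^{(i)}$ for $i=0,\dots,j$ in turn, gives
\begin{gather*}
\norm{\Sigma^{(i)}}_{H^1}\lesssim1\quad(i<j)\,,\qquad\norm{\Sigma^{(j)}}_{H^1}+\norm{V^{(j)}}_{H^{-1}}\lesssim x\,,\\
\norm{V^{(i)}}_{H^1}\lesssim1\quad(i<j-1)\,,\qquad\norm{V^{(j-1)}}_{H^1}\lesssim\rho\,,\qquad\norm{V^{(j)}}_{H^1}\lesssim\xi\,,
\end{gather*}
together with the commutator bounds
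\begin{gather*}
\norm{\mc K_j\Sigma}+\norm{\mc K_jU}_{L^1}+\sqrt\varepsilon\,\norm{\mc K_jW}\lesssim\rho\,,\qquad\norm{\mc K_jV}\lesssim\rho^2\,,\\
\norm{\mc K_{j+1}\Sigma}\lesssim\xi\,,\qquad\norm{\p_t\mc K_jV}\lesssim\rho\xi\,.
\end{gather*}
Testing $\p_t^p$ of \eqref{eq:bodybal} against $V^{(j)}$, we find as in Proposition~\ref{pro:prop} that
\[
\int_I\big[A_0^{-1}U^{(p)}\cdot U^{(j)}+\alpha\omega^{(p)}\omega^{(j)}+M^{(p)}\cdot k^{(j+1)}\big]ds=\int_I\big[\Sigma^{(p)}\cdot\mc K_jV+V^{(j)}\cdot\mc K_p\Sigma\big]ds\,.
\]
The choice $p=j$ gives $x^2\lesssim\rho\xi$. For $p=j+1$, introduce
\[
G=\int_I\big[N^{(j)}\cdot\mc K_jU+\varepsilon k^{(j+1)}\cdot\mc K_jW\big]ds\,,\qquad|G|\lesssim\rho x\,.
\]
The right side of the identity is then at most $G'+C\rho x\xi+Cx^{1/2}\xi^{3/2}$. For a large constant $L$, the function $F=D_j-2G+L(1+\norm{k^{(j)}}^2)$ is comparable to $x^2$, and $F'+c\xi^2\le C\rho^2F$. Since $F\lesssim\rho\xi$,
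\[
\frac d{dt}\big[(t-t_0)^2F\big]+\frac c2(t-t_0)^2\xi^2\le C\rho^2\big[(t-t_0)^2F+1\big]\qquad(t\geq t_0>0)\,.
\]
Gr\"onwall's inequality closes the induction.

In the limit, $V,\Sigma\in C^\infty_tH^1_s$ for $t>0$, and $k=\zeta+B^{-1}M$. Equations \eqref{eq:bodykin}--\eqref{eq:bodybal} express $V_s$ and $\Sigma_s$ as polynomials in $V$, $\Sigma$, $k$ and $k_t$. So $V,\Sigma\in C^\infty_tH^p_s$ implies $V,\Sigma\in C^\infty_tH^{p+1}_s$.
\end{proof}

\section{Uniqueness of weak solutions}

\subsection{Comparison of two rods}
For two rods we write $\delta f=f_1-f_2$ and $\bar f=(f_1+f_2)/2$. We work in a fixed small neighborhood of the diagonal in $SO(3)^2$. Let $P_{12}$ be the rotation about $\tau_2\times\tau_1$ through the smallest angle which takes $\tau_2$ to $\tau_1$. Define the small angle $\theta=\theta(R_1,R_2)$ and the vector $\phi=\phi(R_1,R_2)$ by
\begin{equation}\label{eq:theta}
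R_1=P_{12}R_2e^{\theta\hat\e}\,,\qquad\phi=\tau^\sharp\times\delta\tau+\theta\tau^\sharp\,,\qquad\tau^\sharp=\bar\tau/|\bar\tau|^2\,.
\end{equation}
Both are smooth and vanish on the diagonal, and $|\delta R|\lesssim|\delta\tau|+|\theta|$.

We denote by $\mc O$ any smooth function of $(R_1,R_2)$ which vanishes on the diagonal. Thus $\norm{\mc O}_\infty\lesssim\norm{\delta R}_\infty$ and $\norm{\mc O}_{H^1}\lesssim\norm{\delta R}_{H^1}$. Let $\p$ be $\p_s$ or $\p_t$, and suppose $\p R_i=\hat\Omega_iR_i$. Linearizing \eqref{eq:theta} on the diagonal shows that
\begin{equation}\label{eq:chain}
\p\theta=\delta(\Omega\cdot\tau)+\mc O\,\Omega_1+\mc O\,\Omega_2\,,\qquad\p\phi=\delta\Omega+\mc O\,\Omega_1+\mc O\,\Omega_2\,.
\end{equation}
For weak solutions and $\p=\p_t$, this holds in $L^1_tH^{-1}_s$. To see this, extend $\theta$ and $\phi$ smoothly to nearby matrices and mollify $R_i$ in time. The mollifications converge uniformly, in $L^2_tH^1_s$, and in $H^1_tH^{-1}_s$.

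\begin{lemma}\label{lem:compare}
Let $q_1,q_2$ be weak solutions, with possibly different $\zeta$, whose frames stay in the above neighborhood. Let $\vartheta\in H^1_tL^2_s$ satisfy $\vartheta_t=\delta\omega$. Let $\sigma$ be a vector field with $|\sigma|\le1$ and $\sigma_t\in L^1_tL^\infty_s$. Put $Y=\delta\X$, $\chi=\theta-\vartheta$, $a=1+D[q_1]+D[q_2]$, and
\[
y=\int_I\Big[|Y|^2-\frac\gamma{1+\gamma}(\sigma\cdot Y)^2+\alpha\vartheta^2\Big]ds\,,\qquad z=\norm{\delta R}_{H^1}^2\,.
\]
Then, for a.e. $t$,
\[
y'+cz\le C\Big(ay+\int_I|\sigma_t||Y|^2\,ds+a^{1/2}\norm{\sigma-\tau_2}^2+\norm{\delta\zeta}^2+\mc E\Big)\,,
\]
where $\mc E=\norm\chi^2+|\mc L(\chi)|$ and $\mc L(f)=\int_If\,\delta m_s\cdot\tau^\sharp\,ds$. Moreover,
\begin{equation}\label{eq:L}
|\mc L(f)|\lesssim\min\big\{(z^{1/2}+\norm{\delta\zeta})\norm f_{H^1}\,,\ a^{1/2}\norm f\big\}\,.
\end{equation}
\end{lemma}

The function $\chi$ is the holonomy described in the introduction.

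\begin{proof}
The quantity $y$ is comparable to $\norm Y^2+\norm\vartheta^2$. Since $\norm{Y_{ss}}\le z^{1/2}$, we have for any numbers $a\ge1$ and $\varepsilon>0$
\begin{equation}\label{eq:absorb}
a^{1/2}\norm Y_{H^1}^2\le Ca^{1/2}\norm Y(\norm Y+z^{1/2})\le\varepsilon z+C_\varepsilon ay\,.
\end{equation}
The difference of the moment equations is
\[
\delta m_s+\bar\tau\times\delta n+Y_s\times\bar n=\alpha\,\delta(\omega\tau)\,.
\]
Multiply it by $\psi=\tau^\sharp\times Y_s+\vartheta\tau^\sharp=\phi-\chi\tau^\sharp\in L^2_s$. Because $Y_s\perp\bar\tau$, we have the exact relations
\[
\psi\times\bar\tau=Y_s\,,\qquad\psi\cdot\tau_1=\psi\cdot\tau_2=\vartheta\,.
\]
Integrating by parts in $\int\delta n\cdot Y_s$ and in $\int\delta m_s\cdot\phi$ gives
\begin{equation}\label{eq:difference}
\int_I\big[\delta(A^{-1}u)\cdot Y+\alpha\vartheta_t\vartheta\big]ds+\int_I\delta m\cdot\phi_s\,ds=\int_I(Y_s\times\bar n)\cdot\psi\,ds-\mc L(\chi)\,.
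\end{equation}
By \eqref{eq:weak}, the integral on the right is at most $Ca^{1/2}(\norm{Y_s}^2+\norm\vartheta^2)$.

Next, $A^{-1}=\bI-\frac\gamma{1+\gamma}\tau\otimes\tau$. Replacing $\tau_1$ and $\tau_2$ by $\sigma$, we see that the first integral in \eqref{eq:difference} differs from $y'/2$ by at most
\begin{multline*}
C\int_I|\sigma_t||Y|^2\,ds+C\sum_{i}\norm{u_i}\norm{\tau_i-\sigma}\norm Y_\infty\\
\le C\int_I|\sigma_t||Y|^2\,ds+Ca^{1/2}\big(\norm{\sigma-\tau_2}^2+\norm Y_{H^1}^2\big)\,.
\end{multline*}

For the second integral, use \eqref{eq:chain} with $\Omega_i=R_ik_i$, together with \eqref{eq:const}:
\[
\norm{\phi_s-R_1\delta k}+\norm{\delta R_s-R_1\widehat{\delta k}}\lesssim\norm{\delta R}_\infty\,,\qquad\norm{\delta m-R_1B\,\delta k}\lesssim\norm{\delta R}_\infty+\norm{\delta\zeta}\,.
\]
It follows that $\int\delta m\cdot\phi_s\ge cz-C\norm{\delta R}_\infty^2-C\norm{\delta\zeta}^2$. Furthermore,
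\[
\norm{\delta R}_\infty^2\le\varepsilon z+C_\varepsilon\big(\norm{Y_s}^2+\norm\vartheta^2+\norm\chi^2\big)\,.
\]
These bounds and \eqref{eq:absorb} prove the differential inequality. The first bound in \eqref{eq:L} follows by integration by parts, and the second from \eqref{eq:weak}.
\end{proof}

\subsection{Regular solutions}
We call a weak solution on $[0,T]$ \emph{regular} if $\int_0^Tt\norm w_{H^1}^2\,dt<\infty$. The solutions of Proposition~\ref{pro:exist} are regular.

\begin{proposition}\label{pro:unique}
Two regular solutions with the same $\zeta$ and the same initial value coincide.
\end{proposition}

\begin{proof}
A regular solution remains regular when restarted at a later time. So it suffices to prove equality on some interval $[0,t_1]$. By \eqref{eq:holder}, $\norm{\delta R}_\infty\lesssim t^{1/8}$. Put
\[
p=\norm{w_1}_{H^1}+\norm{w_2}_{H^1}\,,\qquad\mu=\int_0^{t_1}tp^2\,dt\,.
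\]
Then $\mu\to0$ as $t_1\to0$, and the constants below do not depend on $t_1$. Since $\norm{w_i}_\infty\lesssim a^{1/8}p^{3/4}$, H\"older's inequality gives
\begin{equation}\label{eq:wint}
\int_0^t\big(\norm{w_1}_\infty+\norm{w_2}_\infty+r^{1/8}p\big)\,dr\lesssim\Big(\int_0^tr^{-3/4}\,dr\Big)^{1/2}\lesssim t^{1/8}\,.
\end{equation}
Apply Lemma~\ref{lem:compare} with $\sigma=\tau_2$ and $\vartheta=\int_0^t\delta\omega\,dr$. By \eqref{eq:L}, \eqref{eq:wint} and Gr\"onwall's inequality,
\begin{equation}\label{eq:yz}
y(t)+\int_0^tz\,dr\lesssim\int_0^t\norm\chi_{H^1}^2\,dr\,.
\end{equation}
We have $\chi(0)=0$, and \eqref{eq:chain} gives $\chi_t=\mc Ow_1+\mc Ow_2$. Therefore
\begin{equation}\label{eq:chit}
\norm{\chi_t}_{H^1}\lesssim z^{1/2}(\norm{w_1}_\infty+\norm{w_2}_\infty)+\norm{\delta R}_\infty\,p\lesssim z^{1/2}p\,.
\end{equation}
Since $z$ is bounded, the first inequality here and \eqref{eq:wint} yield $\norm{\chi(t)}_{H^1}\lesssim t^{1/8}$. By \eqref{eq:yz},
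\[
\Lambda:=\sup_{0<t\le t_1}t^{-5/4}\int_0^tz\,dr<\infty\,.
\]
Integration by parts shows that $\int_0^tz\,r^{-1}dr\le5\Lambda t^{1/4}$. The second inequality in \eqref{eq:chit} and Cauchy--Schwarz now give $\norm{\chi(t)}_{H^1}^2\lesssim\mu\Lambda t^{1/4}$. Returning to \eqref{eq:yz}, we find $\Lambda\le C\mu\Lambda$. For small $t_1$ this forces $\Lambda=0$, and then $\chi=0$ and $y=0$.
\end{proof}

\subsection{Regularity of weak solutions}

\begin{proposition}\label{pro:regular}
Every weak solution on $[0,T]$ has $w\in L^2_{\rm loc}((0,T);H^1_s)$.
\end{proposition}

\begin{proof}
Write $\Delta_hf(t)=f(t+h)-f(t)$. For $0<\nu\le1$, consider the property
\[
({\rm P}_\nu)\qquad\norm{\Delta_hR}_{L^2(J;H^1)}\le C_Jh^\nu\quad\text{for every compact }J\subset(0,T)\text{ and small }h>0\,.
\]
By \eqref{eq:weak}, $R\in H^1_tH^{-1}_s\cap L^2_tH^2_s$, so \eqref{eq:GN} gives $({\rm P}_{1/3})$. We will prove $({\rm P}_1)$. This implies that $\hat w=R_tR^T$ is locally in $L^2_tH^1_s$.

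\textbf{1. Reduction to the holonomy.} By \eqref{eq:holder}, Lemma~\ref{lem:compare} applies to $q_1=q(\cdot+h)$ and $q_2=q$ for small $h$. Choose
\[
\vartheta=\int_t^{t+h}\omega\,dt'\,,\qquad\sigma=\frac1h\int_t^{t+h}\tau\,dt'\,,
\]
and call the resulting quantities $y_h,z_h,\chi_h,\mc E_h$. Put
\[
d_h(t)=\int_t^{t+h}D\,dt'\,,\qquad a_h(t)=1+D(t)+D(t+h)+d_h(t)/h\,.
\]
Then $y_h\lesssim hd_h$, so $\int y_h\,dt\lesssim h^2$. Since $\sigma_t=Y_s/h$, we have
\[
\int_I|\sigma_t||Y|^2\,ds\lesssim\frac{\norm Y}h\norm Y_{H^1}^2\lesssim a_h^{1/2}\norm Y_{H^1}^2\,,\qquad\norm{\sigma-\tau}^2\le\frac1h\int_0^h\norm{\Delta_r\X}_{H^1}^2\,dr\,.
\]
The lemma and \eqref{eq:absorb} therefore give
\[
y_h'+cz_h\le C_0a_hy_h+\frac1h\int_0^h\Big(\frac c8z_r+C_0a_hy_r\Big)dr+C_0\big(\norm{\Delta_h\zeta}^2+\mc E_h\big)\,.
\]
Let $J=[t_0,t_1]\subset(0,T)$ be so short that $C_0\int_Ja_h\,dt\le1/16$ for all small $h$. The function
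\[
\Pi(h)=\sup_{t\in J}\,(t-t_0)y_h+c\int_J(t-t_0)z_h\,dt
\]
is bounded. Multiplying the differential inequality by $t-t_0$ and integrating, we obtain
\[
\Pi(h)\le\frac12\sup_{0<r\le h}\Pi(r)+Ch^2+C\int_J\mc E_h\,dt\,.
\]
We absorb the supremum and cover a compact set by finitely many such intervals. This shows that, for $\nu\le1$,
\begin{equation}\label{eq:reduction}
\int_J\mc E_h\,dt\lesssim h^{2\nu}\ \text{ for every compact }J\subset(0,T)\quad\Longrightarrow\quad({\rm P}_\nu)\,.
\end{equation}
In the remaining steps, time norms are taken over $J$ or over a slightly larger compact interval, and constants may depend on that interval and on the solution.

\textbf{2. Dyadic expansion.} For three nearby frames, \eqref{eq:theta} shows that
\[
\mc A=\theta(R_3,R_1)-\theta(R_3,R_2)-\theta(R_2,R_1)
\]
is the angle of the rotation $P_{31}^{-1}P_{32}P_{21}$ about $\tau_1$. So $\mc A$ is a smooth function of the three tangents alone; up to sign, it is the area of their spherical triangle. It vanishes if $\tau_1=\tau_2$ and if $\tau_2=\tau_3$. By Taylor's formula, it is a bilinear form in $\tau_2-\tau_1$ and $\tau_3-\tau_2$ with smooth coefficients.

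The integral of $\omega$ is additive over time intervals, so
\[
\chi_{2\ell}(t)-\chi_\ell(t)-\chi_\ell(t+\ell)=\mc A\big(\tau(t),\tau(t+\ell),\tau(t+2\ell)\big)=:\mc A_\ell(t)\,.
\]
With $f_\ell(t)=(\Delta_\ell\tau(t),\Delta_\ell\tau(t+\ell))$, the bilinear structure gives
\begin{equation}\label{eq:area}
\norm{\mc A_\ell}\lesssim\norm{f_\ell}_\infty\norm{f_\ell}\,,\qquad\norm{\mc A_\ell}_{H^1}\lesssim\norm{f_\ell}_\infty\norm{f_\ell}_{H^1}\,.
\end{equation}
Let $\ell$ range over $h/2,h/4,\dots$. We claim that
\begin{equation}\label{eq:series}
\chi_h=\sum_\ell S_\ell\,,\qquad S_\ell(t)=\sum_{0\le i<h/(2\ell)}\mc A_\ell(t+2i\ell)\,.
\end{equation}
Indeed, the remainder after scale $\ell$ is a sum of $h/\ell$ time translates of $\chi_\ell$. By \eqref{eq:chain},
\[
\chi_\ell(t)=\int_0^\ell\mc O\big(R(t+r),R(t)\big)\,w(t+r)\,dr\,.
\]
Hence $\norm{\chi_\ell}_{L^1_tH^{-1}_s}\lesssim\ell^{4/3}$ by $({\rm P}_{1/3})$, and the remainder tends to zero in $L^1_tH^{-1}_s$.

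\textbf{3. Estimates for the areas.} By \eqref{eq:area} and \eqref{eq:GN}, $\norm{\mc A_\ell}\lesssim\norm{f_\ell}_{H^{-1}}^{7/6}\norm{f_\ell}_{H^2}^{5/6}$. Put $\Theta(t)=\sum_i\norm{f_\ell(t+2i\ell)}_{H^2}^2$. Then \eqref{eq:weak} gives
\[
\sum_i\norm{f_\ell(t+2i\ell)}_{H^{-1}}^2\lesssim\ell\,d_h(t)\,,\qquad\int_J\Theta\,dt\lesssim h/\ell\,.
\]
H\"older's inequality in $i$ yields $\norm{S_\ell}\lesssim(\ell d_h)^{7/12}\Theta^{5/12}$. Since $d_h\lesssim1$ and $\int d_h\,dt\lesssim h$,
\begin{equation}\label{eq:S1}
\norm{S_\ell}_{L^2_tL^2_s}\lesssim\ell^{7/12}\Big(\int_Jd_h^7\,dt\Big)^{1/12}\Big(\int_J\Theta\,dt\Big)^{5/12}\lesssim h^{1/2}\ell^{1/6}\,.
\end{equation}
In particular, \eqref{eq:series} converges in $L^2_tL^2_s$.

Now assume $({\rm P}_\nu)$. Then $\norm{f_\ell}_{L^2_tL^\infty_s}\lesssim\ell^{(1+3\nu)/4}$ by \eqref{eq:GN}, and $\norm{f_\ell}_{L^\infty_tL^\infty_s}\lesssim\ell^{1/8}$ by \eqref{eq:holder}. The second bound in \eqref{eq:area} and the triangle inequality give
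\begin{equation}\label{eq:S2}
\norm{S_\ell}_{L^1_tH^1_s}\lesssim h\,\ell^{(7\nu-3)/4}\,,\qquad\norm{S_\ell}_{L^2_tH^1_s}\lesssim h\,\ell^{\nu-7/8}\,.
\end{equation}
Let $b_h=z_h^{1/2}+\norm{\Delta_h\zeta}+\norm{\chi_h}$. Since $\norm{\chi_h}\lesssim z_h^{1/2}+y_h^{1/2}$, we have $b_h\lesssim1$ and $\norm{b_h}_{L^2_t}\lesssim h^\nu$. By \eqref{eq:L} and \eqref{eq:series},
\[
\mc E_h\lesssim\sum_\ell\min\big\{a_h^{1/2}\norm{S_\ell}\,,\ b_h\norm{S_\ell}_{H^1}\big\}\,.
\]
Inserting \eqref{eq:S1} and \eqref{eq:S2}, we conclude that
\begin{equation}\label{eq:three}
\int_J\mc E_h\,dt\lesssim\sum_\ell\min\big\{h^{1/2}\ell^{1/6}\,,\ h\,\ell^{(7\nu-3)/4}\,,\ h^{1+\nu}\ell^{\nu-7/8}\big\}\,.
\end{equation}

\textbf{4. Bootstrapping.} If $\nu<3/7$, use the first two entries in \eqref{eq:three} and split the sum where they agree. By \eqref{eq:reduction}, $({\rm P}_\nu)$ implies $({\rm P}_{\nu'})$ with
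\[
\nu'=\frac{13-21\nu}{44-84\nu}\,.
\]
This sends $1/3$ to $3/8$, then $3/8$ to $41/100>2/5$, and then $2/5$ to $23/52>3/7$.

If $\nu>3/7$, the second entry alone is summable, and we may take $\nu'=(1+7\nu)/8$. After finitely many steps, $\nu\ge15/16$. The third entry then bounds \eqref{eq:three} by $Ch^{2\nu+1/8}\le Ch^2$, which proves $({\rm P}_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $q$ be a weak solution on $[0,T]$ and let $0<t_0<T$. By Propositions~\ref{pro:regular} and~\ref{pro:unique}, $q$ agrees on $[t_0,T)$ with the solution that Proposition~\ref{pro:exist} produces from $q(t_0)$. Thus $\int_{t_0}^T(t-t_0)\norm w_{H^1}^2\,dt\le C$, with $C$ independent of $t_0$. Letting $t_0\to0$ shows that $q$ is regular, and uniqueness follows. Proposition~\ref{pro:smooth} now gives (2).

It remains to prove continuous dependence. Let $q_j^{\rm in}\to q^{\rm in}$ in $\mc Q$, and let the intrinsic strains converge in the norms \eqref{eq:zeta}. The compactness argument of Proposition~\ref{pro:exist} and uniqueness show that $q_j\to q$ uniformly on $I\times[0,T]$. Let $t_j\to t_*$ in $[0,T]$, so that $q_j(t_j)\rightharpoonup q(t_*)$ in $H^2\times H^1$. We must show that this convergence is strong. If $t_*>0$, this follows because $R_j(t_j)$ is bounded in $H^2$, by \eqref{eq:weak} and \eqref{eq:weighted}. If $t_*=0$, it follows because the upper limit of the energies is at most $E(0)$, by \eqref{eq:Ebound}.
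\end{proof}

\section{Convergence to equilibrium}

In this section $\zeta$ is independent of time. We use the Hilbert space case of \cite[Theorem 1]{FM}.

\begin{proposition}[Lojasiewicz--Simon inequality]\label{pro:LS}
Let $\mc F$ be a real analytic function near a critical point $x_*$ in a Hilbert space $\mc H$. Suppose that $\mc F''(x_*):\mc H\to\mc H^*$ is Fredholm of index zero. Then there are $\beta\in(0,1/2]$ and $C$ such that $|\mc F(x)-\mc F(x_*)|^{1-\beta}\le C\norm{\mc F'(x)}_{\mc H^*}$ for $x$ near $x_*$.
\end{proposition}

This applies to $E$ at each critical point $q_*$. Indeed, in the coordinates of Section~\ref{sec:gradient},
\[
k=k_*+R_*^T\int_0^1e^{-r\hat\phi}\phi_s\,dr\,.
\]
So $E$ is analytic in $\phi\in H^1$, and its Hessian at $\phi=0$ is the form
\[
\int_I\big[BR_*^T\phi_s\cdot R_*^T\phi_s-m_*\cdot(\phi\times\phi_s)\big]ds\,.
\]
This is a coercive form plus a compact one. On $\T$ we restrict it to a subspace of codimension three and add the Hessian of $n_*\cdot\int_\T e^{\hat\phi}\tau_*\,ds$, where $n_*$ is the Lagrange multiplier. The added form is compact as well.

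\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The energy decreases to a limit $E_\infty$. By uniqueness, we may apply \eqref{eq:weighted} and \eqref{eq:unweighted} on each interval $[t_0,t_0+2]$, with uniform constants. The first shows that $D$ and $\norm R_{H^2}$ are bounded for $t\ge1$. The second, with \eqref{eq:slope}, gives
\begin{equation}\label{eq:restart}
\int_j^{j+1}\big(D+\norm w_{H^1}^2\big)\,dt\le CD(t_0)\qquad\text{for a.e. }t_0\in[j-1,j]\,,\quad j=1,2,\dots
\end{equation}
Take square roots, integrate in $t_0$, and sum over $j$. The length of $q|_{[1,\infty)}$ in $H^2\times H^1$ is then at most $C\int_0^\infty D^{1/2}\,dt$. We show that this integral is finite.

\emph{Free ends.} Poincar\'e's inequality for $m$ and $n$ gives
\begin{equation}\label{eq:poincare}
E\le C\norm m^2\le C(\norm{n_s}^2+\norm\omega^2)\le CD\,,
\end{equation}
with $C$ depending only on $\alpha$, $\gamma$ and $B$. So $E$ decays exponentially, and so does $\int_j^{j+1}D^{1/2}\,dt\le E(j)^{1/2}$.

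\emph{Closed loop.} Modulo translations, the orbit is precompact in $\mc Q$, and $E=E_\infty$ at each of its limit points. Near each limit point, an inequality $|E-E_\infty|^{1-\beta}\le C\norm{dE}$ holds, where $\norm{dE}$ is the norm dual to $H^2\times H^1$. This is trivial at a noncritical point, and it is Proposition~\ref{pro:LS} at a critical one. By compactness and \eqref{eq:slope}, there is a single $\beta$ such that $(E-E_\infty)^{1-\beta}\le CD^{1/2}$ for a.e. large $t$. Hence
\[
-\frac d{dt}(E-E_\infty)^\beta\ge cD^{1/2}
\]
as long as $E>E_\infty$. If $E$ reaches $E_\infty$, then $D=0$ afterward. In either case $D^{1/2}$ is integrable.

Thus $q(t)$ converges in $\mc Q$. The limit is critical because $\norm{dE}\lesssim D^{1/2}$. For smooth $B$ and $\zeta$, Proposition~\ref{pro:smooth} bounds all derivatives uniformly for $t\ge1$, and interpolation gives convergence in $C^\infty(I)$.
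\end{proof}

\section{Periodic strokes of arbitrary amplitude}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For free ends, each $k^{\rm in}\in L^2(I;\R^3)$ determines $q^{\rm in}$ up to a rigid motion, and the equations are invariant under rigid motions. By Theorem~\ref{thm:main}, the map $\Phi:k^{\rm in}\mapsto k(T)$ is therefore well defined and continuous on $L^2$. By \eqref{eq:weak} and \eqref{eq:weighted}, it sends bounded sets to bounded subsets of $H^1$.

The inequality \eqref{eq:poincare} also holds for time-dependent $\zeta$. With \eqref{eq:energy}, it gives $E'\le-cE+C\norm{\zeta_t}^2$, where $c$ and $C$ do not depend on the solution. So
\[
E(T)\le e^{-cT}E(0)+C\int_0^T\norm{\zeta_t}^2\,dt\,.
\]
Since $\zeta(T)=\zeta(0)$, the map $\Phi$ sends the closed, bounded, convex set $\{k^{\rm in}:E(0)\le L\}$ into itself when $L$ is large. Schauder's theorem provides a fixed point. For this datum $q(T)=\mathsf g\,q(0)$ with a rigid motion $\mathsf g$, and uniqueness gives $q(t+T)=\mathsf g\,q(t)$.
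\end{proof}

\section{The isotropic rod}\label{sec:iso}

\subsection{Return to the curve and the twist}
Let $B=\operatorname{diag}(1,1,\eta)$, $\zeta=0$ and $\kappa_3=k\cdot\e$. Then, whatever the value of $\lambda$,
\begin{equation}\label{eq:miso}
m=\tau\times\tau_s+\eta\kappa_3\tau\,,\qquad m_s=\tau\times\Z+\eta(\kappa_3)_s\tau\,.
\end{equation}
The moment balance thus says that $\alpha\omega=\eta(\kappa_3)_s$ and that $n=-\Z$ for some $\lambda$. The force balance becomes \eqref{eq:X}, and the identity $\p_t\kappa_3=w_s\cdot\tau$ becomes \eqref{eq:twist}. The boundary conditions agree. Differentiating $\tau_s=m\times\tau$ gives
\begin{equation}\label{eq:tauss}
\tau_{ss}=\tau\times(\tau\times n)-|\tau_s|^2\tau+\eta\kappa_3\,\tau\times\tau_s\,.
\end{equation}

On a closed curve, a frame with twist $\kappa_3$ need not close up. It satisfies $R(s+1)=R(s)e^{b\hat\e}$ for some angle $b$. In that case we use the periodic frame $R(s)e^{-bs\hat\e}$ and take $\zeta=-b\e$. This leaves $m$ and $w$ unchanged, because $B$ commutes with rotations about $\e$.

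\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The initial frame and the angle $b$ can be chosen locally as continuous functions of the datum. So Theorem~\ref{thm:main} gives existence, continuous dependence, smoothness and convergence.

\emph{Uniqueness.} Given a solution in the class \eqref{eq:class}, we construct its frame. Put $\omega=\frac\eta\alpha(\kappa_3)_s$ and $w=\tau\times\tau_t+\omega\tau$. Let $\kappa^\varepsilon$ be a forward time mollification of $\kappa_3$, and let $\tau^\varepsilon$ be the normalized mollification of $\tau$. Then $\tau^\varepsilon$ is bounded in $L^\infty_tH^1_s$ and converges to $\tau$ uniformly and in $L^2_tH^2_s\cap H^1_tH^{-1}_s$.

Let $R^\varepsilon$ be a frame with tangent $\tau^\varepsilon$ and twist $\kappa^\varepsilon$ which is smooth in time. If $I=\T$, we take $s\in\R$ here. By \eqref{eq:twist}, the spin of this frame satisfies
\[
\omega^\varepsilon_s=\kappa^\varepsilon_t-\tau_t^\varepsilon\cdot(\tau^\varepsilon\times\tau^\varepsilon_s)\to\omega_s\quad\text{in }L^1_tH^{-1}_s\,.
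\]
Rotate $R^\varepsilon$ about the tangent by an angle depending only on time, so that $\int_0^1(\omega^\varepsilon-\omega)\,ds=0$. Then $\omega^\varepsilon\to\omega$ in $L^1_tL^2_s$, and $w^\varepsilon\to w$ in $L^1_tH^{-1}_s$. The frames are bounded in $L^\infty_tH^1_s$ and hence equicontinuous. A subsequence converges locally uniformly to a frame $R$ with tangent $\tau$, twist $\kappa_3$ and $R_t=\hat wR$. On $\T$, the periodicity of $\omega$ shows that the angle $b$ is constant in time.

We have obtained a weak solution of \eqref{eq:kin}--\eqref{eq:const}. Its initial frame is determined by the datum up to a constant rotation about the tangent, which is a symmetry of the equations. So Theorem~\ref{thm:main} gives uniqueness.

\emph{Data in $H^4_s\times H^1_s$.} Let $\Z^{\rm in}\in H^1_0$ be computed with $\lambda=0$. By \eqref{eq:miso}, every tangent vector $(u',w')$ at $q^{\rm in}$ satisfies
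\[
dE[u',w']=\int_I\big[\Z_s^{\rm in}\cdot u'-\eta(\kappa_3^{\rm in})_s\,w'\cdot\tau\big]ds\,.
\]
Thus $\mc S(q^{\rm in})<\infty$. By \eqref{eq:weighted}, \eqref{eq:unweighted} and \eqref{eq:restart}, we have $D\in L^\infty(0,\infty)$ and $w\in L^2(0,\infty;H^1_s)$. Then $n$, $\kappa_3$ and $\tau_s$ are bounded in $H^1_s$, and \eqref{eq:tauss} bounds $\tau$ in $H^3_s$. Finally, $\p_t\X_s=w\times\tau$ and $\eta(\kappa_3)_s=\alpha\,w\cdot\tau$ belong to $L^2(0,\infty;H^1_s)$.
\end{proof}

\begin{remark}
We point out two differences from the formulation in \cite{AO}.

First, the definition of a strong solution there also asks for $\X_s\in L^2_tH^5_s$ up to $t=0$. We do not claim this, and it cannot hold for all data in $H^4_s\times H^1_s$. Indeed, $n\in L^2_tH^3_s$ for such data, and $\eta\kappa_3|\tau_s|^2=(n+\tau_{ss})\cdot(\tau\times\tau_s)$. Where $\X^{\rm in}_{ss}\ne0$, we would get $\kappa_3\in L^2_tH^3_s\cap H^1_tL^2_s$ locally, and hence $\kappa_3^{\rm in}\in H^{3/2}_s$ locally.

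Second, in the notation of \cite{AO}, our $k$ and $\zeta$ are $(-\kappa_2,\kappa_1,\kappa_3)$ and $(-\zeta_2,\zeta_1,\zeta_3)$. The tangential part of \eqref{eq:bal} is then $\alpha\omega=\eta(\kappa_3-\zeta_3)_s+\zeta_1\kappa_2-\zeta_2\kappa_1$. The last two terms belong to the gradient of $E$, but they are absent from the forced equations displayed in \cite[Section 2.2]{AO}. They vanish in the unforced and planar settings in which the theorems of that paper are proved.
\end{remark}

\subsection{The limit of zero rotational friction}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Here the constants are independent of $\alpha\in(0,1]$. The solutions are smooth for $t>0$, and $D=\int_I[A\Z_s\cdot\Z_s+\frac{\eta^2}\alpha(\kappa_3)_s^2]\,ds$. As in \cite[Section 5.1.2]{AO}, differentiation gives
\[
\frac12D'=\int_I\Big[u_s\cdot\p_t\Z-\frac{\eta^2}\alpha(\kappa_3)_{ss}\p_t\kappa_3+\gamma(\tau\cdot n_s)(u_s\cdot n_s)\Big]ds\,.
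\]
Expand $\p_t\Z$. By \eqref{eq:twist}, the terms containing $\p_t\kappa_3$ combine into a square:
\[
\frac12D'+\norm{u_{ss}}^2+\eta\norm{\p_t\kappa_3}^2=\int_I\big[-\lambda|u_s|^2-\eta\kappa_3u_s\cdot(\tau\times u_{ss})+\gamma(\tau\cdot n_s)(u_s\cdot n_s)\big]ds\,.
\]
We have $\lambda=n\cdot\tau-|\tau_s|^2$. Since $\alpha\norm\omega\le D^{1/2}$, \eqref{eq:force} gives $\norm m_{H^1}+\norm n_{H^1}\lesssim1+D^{1/2}$ uniformly in $\alpha$. So the right side is at most
\[
C(1+D^{1/2})\norm{u_s}^2+C\norm{u_s}_\infty\norm u_{H^2}+CD\norm u_{H^2}\,.
\]
Now $\norm{u_s}^2\lesssim D^{1/2}\norm u_{H^2}$ and $\norm{u_s}_\infty\lesssim D^{1/8}\norm u_{H^2}^{3/4}$. Hence $D'+c\norm u_{H^2}^2\le C(1+D)D$. As in Proposition~\ref{pro:exist}, it follows that
\begin{equation}\label{eq:uniform}
\sup_{0<t\le T}tD(t)+\int_0^Tt\norm u_{H^2}^2\,dt\le C\,.
\end{equation}

In particular, $\norm{(\kappa_3)_s}^2\le C\alpha/t$, and \eqref{eq:tauss} bounds $\X$ in $H^4_s$ away from $t=0$. Also $\X$ is bounded in $H^1_tL^2_s\cap L^\infty_tH^2_s$. Along a subsequence, the curves therefore converge in $C([0,T];H^1_s)$ and in $C_{\rm loc}((0,T];H^3_s)$, while $n$ converges weakly in $L^2_tH^1_0$.

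For free ends, $\kappa_3\to0$. On $\T$, the mean twist satisfies \eqref{eq:mean} for each $\alpha$. Its derivative equals $-\int_\T u\cdot(\tau\times\tau_{ss})\,ds$, which is bounded away from $t=0$. The derivative is also at most $C\norm{u_s}$, and $\int_0^t\norm{u_s}\,dt'\lesssim t^{1/4}$ by \eqref{eq:uniform} and H\"older's inequality. So the mean twists are equicontinuous on $[0,T]$, and we may pass to the limit in \eqref{eq:X} and \eqref{eq:mean}.

The limiting twist is constant in $s$, so \eqref{eq:tauss} gives $\norm\tau_{H^3}\lesssim\norm n_{H^1}+\norm\tau_{H^3}^{3/4}$. Thus the limit satisfies $\X\in L^2_tH^4_s\cap H^1_tL^2_s\subset C([0,T];H^2_s)$ and $\bar\kappa_3\in C([0,T])$. Both limiting problems have a unique solution in this class, by \cite[Theorems 1.1 and 1.4; Sections 3.2 and 7.1]{AO}. Hence the whole family converges.
\end{proof}

\end{document}
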